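\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sl}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Deformed Wigner Tensors]{Outliers and the Phase Transition for Finite Rank Deformations of Wigner Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
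We consider a symmetric random tensor of order $p\ge3$ with independent entries, deformed by an arbitrary symmetric tensor of finite rank. The entries are only required to have tails $o(t^{-2p})$. We prove that each nondegenerate eigenpair of the deformation above an explicit threshold produces an eigenpair of the deformed tensor, and we find the joint fluctuations of all these eigenvalues and eigenvectors. The directions of the deformation need not be orthogonal or delocalized, and the limit laws are in general not universal. We also describe the largest eigenvalue above, below and inside the critical window of the phase transition.
\end{abstract}
\maketitle

\section{Introduction and Formulation of Main Results}

Fix an integer $p\ge3$. For a multiset $L=\{i_1,\dots,i_k\}$ of elements of $\{1,\dots,N\}$, let $n_L$ be the number of its distinct orderings and put $\phi_L(x)=\sqrt{n_L}\,x_{i_1}\cdots x_{i_k}$. Then
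\begin{equation}\label{kernel}
\sum_{|L|=k}\phi_L(x)\phi_L(x')=\la x,x'\ra^k,\qquad x,x'\in\R^N.
\end{equation}
The letter $I$ will always denote a multiset of size $p$. We identify symmetric tensors with homogeneous polynomials. A \emph{Wigner tensor} is
\[
H=N^{-1/2}W,\qquad W(x)=\sum_IJ_I\phi_I(x),
\]
where the $J_I$ are independent copies of a real random variable $\xi$ with
\begin{equation}\label{tail}
\E\xi=0,\qquad \E\xi^2=1,\qquad \lim_{t\to\infty}t^{2p}\,\P(|\xi|>t)=0.
\end{equation}
Condition \eqref{tail} is assumed in all our theorems. We write $\kappa_3=\E\xi^3$ and $\kappa_4=\E\xi^4-3$.

An \emph{eigenpair} $(\lambda,x)$ of a tensor $f$ is a solution of $\nabla f(x)=p\lambda x$, $|x|=1$. Equivalently, $x$ is a critical point of $f$ on the unit sphere and $\lambda=f(x)$. The eigenpair is \emph{nondegenerate} if the spherical Hessian at $x$ is invertible. The largest eigenvalue $\lmax(f)$ is the maximum of $f$ on the sphere. It is known that $\lmax(H)$ converges in probability to a constant $E_0>E_\infty:=2\sqrt{(p-1)/p}$, defined in the Appendix. This is due to \cite{ABC,Su} for Gaussian entries and to Sawhney and Sellke \cite{SS} under \eqref{tail}.

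Let $P$ be a fixed homogeneous polynomial of degree $p$ on $\R^r$, and let $U=U_N$ be any deterministic $N\times r$ matrix with orthonormal columns. Our object is the deformed tensor
\begin{equation}\label{model}
M(x)=H(x)+P(U^Tx).
\end{equation}
This includes every deformation $\sum_j\theta_j\la u_j,x\ra^p$ in which the Gram matrix of the $u_j$ is fixed.

For $p=2$ this is a deformed Wigner matrix. Its largest eigenvalue undergoes the transition discovered in \cite{BBP}, and the fluctuations of its outliers depend on $\xi$ and on $U$ \cite{CDF}. Pizzo, Renfrew and Soshnikov \cite{PRS}, whose paper is our starting point, found these fluctuations under weak moment assumptions for localized and for certain delocalized $U$. General $U$ were treated in \cite{RS,KY}. These works reduce the outliers to the entries of a resolvent, a tool which has no direct analogue for tensors.

For $p\ge3$, \eqref{model} is the model of tensor principal component analysis \cite{MR}. In rank one, its top eigenvector is the least squares estimator of the signal. For Gaussian noise and rank one, the limits of the top eigenvalue and of the overlap were found by Jagannath, Lopatto and Miolane \cite{JLM}. Critical points were counted on the exponential scale in \cite{BMMN,RBBC}, and in \cite{Pi} for several orthogonal spikes. Goulart, Couillet and Comon \cite{GCC} derived the limits by random matrix methods, assuming that a suitable sequence of eigenpairs exists. First order universality is proved in \cite{SS}; see \cite{CLS} for the mean number of critical points of $H$. As for fluctuations, \cite{HHYC} proves central limit theorems for Gaussian noise when the signal grows as a power of $N$, and Chen and Sen \cite{CS} prove one for the ground state of Gaussian spherical spin glasses in an external field. We know of no earlier fluctuation result for outliers of \eqref{model} with non-Gaussian noise. The joint laws below appear to be new for Gaussian noise too.

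Put $\theta_s=\big((p-1)^{p-1}/(p(p-2)^{p-2})\big)^{1/2}$. For $\theta>\theta_s$ define $b$, $\alpha$ and $\rho$ by
\begin{equation}\label{rho}
p\theta^2b(1-b)^{p-2}=1,\quad 0<b<\tfrac1{p-1},\qquad \alpha=\sqrt{1-b},\qquad \rho=\theta\alpha^p+\sqrt{pb}.
\end{equation}
The function $\rho(\theta)$ increases from $E_\infty$ to $\infty$. Let $\theta_c>\theta_s$ be the solution of $\rho(\theta_c)=E_0$.

\begin{theorem}\label{thm:exist}
Let $(\theta,y)$ be a nondegenerate eigenpair of $P$ with $\theta>\theta_s$, and let $\eps>0$ be small and fixed. With probability tending to one, $M$ has exactly one eigenpair $(\lambda,x)$ with $|\lambda-\rho|\le\eps$ and $|U^Tx-\alpha y|\le\eps$. It is nondegenerate, and the spherical Hessians of $M$ at $x$ and of $P$ at $y$ have the same number of positive eigenvalues.
\end{theorem}

We call $(\lambda,x)$ the \emph{outlier} attached to $(\theta,y)$. The vector $y$ may be a saddle point of $P$. If $\theta<\theta_c$, then $\lambda$ lies below $E_0$, and the outlier is singled out by its overlap with $U$.

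The role of the resolvent is played by the maximum of $H$ over a slice of the sphere. For $m\in\R^r$ put $b(m)=1-|m|^2$, and on the shell $\cD=\{m:0<b(m)<1/(p-1)\}$ define
\[
\Sl_m=\{x:|x|=1,\ U^Tx=m\},\qquad \cE_N(m)=\max_{\Sl_m}H,\qquad \Xi_N(m)=\sqrt N\big(\cE_N(m)-\sqrt{pb(m)}\big).
\]
The field $\Xi_N$ does not depend on $P$.

\begin{theorem}\label{thm:rep}
The outlier attached to $(\theta,y)$ satisfies
\[
\sqrt N(\lambda-\rho)=\Xi_N(\alpha y)+o_\P(1),\qquad \sqrt N(U^Tx-\alpha y)=Q^{-1}\nabla\Xi_N(\alpha y)+o_\P(1),
\]
where $Q=\alpha^{p-2}\big[p\theta(\mathrm{Id}+\alpha^2b^{-1}yy^T)-\nabla^2P(y)\big]$.
\end{theorem}

One may add to $U$ columns on which $P$ does not depend, so the theorem covers the projection of $x$ on any deterministic direction.

To state the law of $\Xi_N$, associate with $m\in\cD$ the quantities
\[
b=b(m),\qquad g=\sqrt{b/p},\qquad v=Um,\qquad \bar v=N^{-1/2}\textstyle\sum_iv_i,
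\]
and use primes for a second point $m'$. The map $q\mapsto\la m,m'\ra+\sqrt{bb'}\,q^{p-1}$ is a contraction of $[-1,1]$. Let $q$ be its fixed point, and set
\begin{align*}
\Gamma(m,m')&=q^p-\frac p2\sqrt{bb'}\,q^{2p-2},\\
\mu_N(m)&=\frac{\kappa_3}2\,(p(p-1))^{3/2}g^2\,\bar v^2\sum_{|L|=p-2}\phi_L(v)^3,\\
\Sigma_N(m,m')&=\frac{\kappa_3p^{3/2}}2\sum_{|L|=p-1}\phi_L(v)\phi_L(v')\big(g'\bar v\,\phi_L(v')+g\bar v'\phi_L(v)\big)\\
&\quad+\frac{\kappa_4p^2gg'}4\sum_{|L|=p-1}\phi_L(v)^2\phi_L(v')^2 .
\end{align*}

\begin{theorem}\label{thm:law}
Let $\cK\subset\cD$ be compact. With probability tending to one, $\Xi_N$ is smooth near $\cK$, and $\|\Xi_N\|_{C^k(\cK)}$ is bounded in probability for every $k$. For fixed $m_1,\dots,m_n\in\cD$ and $s\in\R^n$,
\begin{multline}\label{char}
\E e^{i\sum s_j\Xi_N(m_j)}=\E e^{i\sum s_jW(Um_j)}\,\exp\Big(i\sum_js_j\mu_N(m_j)\\
-\frac12\sum_{j,k}s_js_k\big[\Gamma(m_j,m_k)-\la m_j,m_k\ra^p+\Sigma_N(m_j,m_k)\big]\Big)+o(1).
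\end{multline}
\end{theorem}

By the $C^k$ bounds, derivatives of $\Xi_N$ can be approximated by finite differences. Hence \eqref{char} determines the joint asymptotic law of all the quantities in Theorem \ref{thm:rep}, for all outliers at once. Here are the two extreme cases, named as in \cite{PRS}.

\textbf{Case A} (localized). Let $M=H+\theta x_1^p$. Then $\sqrt N(\lambda-\rho)$ converges in law to the sum of $\alpha^p\xi$ and an independent centered Gaussian variable of variance
\[
1-\tfrac12pb-\alpha^{2p}+\tfrac14\kappa_4\,pb\,\alpha^{4p-4}.
\]
If one puts $p=2$ and rescales by $\sqrt2$, this becomes the law in \cite[Theorem 1.3]{PRS}. In the same way $\mu_N$ becomes the shift found in \cite{RS}.

\textbf{Case B} (delocalized). Let $\max_{i,j}|U_{ij}|\to0$. Since $p\ge3$, both $\mu_N$ and $\Sigma_N$ tend to zero, and $\Xi_N$ converges to the centered Gaussian field with covariance $\Gamma$. For $M=H+\theta\la u,x\ra^p$, the variables $\sqrt N(\lambda-\rho)$ and $\sqrt N(\la u,x\ra-\alpha)$ are asymptotically centered normal, with variances
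\[
1-\frac{pb}2\qquad\text{and}\qquad\frac{b^2(1+b)}{2(1-(p-1)b)^2}.
\]

Our last theorem describes the phase transition. It needs no nondegeneracy assumption.

\begin{theorem}\label{thm:top}
Let $\theta=\lmax(P)$, let $\mathcal Y$ be the set of maximizers of $P$ on the unit sphere, and let $\hat x$ be any maximizer of $M$.

(a) If $\theta>\theta_c$, then $|U^T\hat x|\to\alpha$ in probability and
\[
\sqrt N(\lmax(M)-\rho)=\max_{y\in\mathcal Y}\Xi_N(\alpha y)+o_\P(1).
\]

(b) Let $\theta=\theta_c$, and multiply $P$ in \eqref{model} by $1+\omega N^{-1/2}$ with $\omega\in\R$ fixed. Then
\[
\sqrt N(\lmax(M)-E_0)=\max(0,Y_N)+o_\P(1),\qquad Y_N=\omega\theta_c\alpha^p+\max_{y\in\mathcal Y}\Xi_N(\alpha y).
\]
For each $\eps>0$, $|U^T\hat x|$ equals $\alpha+o_\P(1)$ on $\{Y_N>\eps\}$ and $o_\P(1)$ on $\{Y_N<-\eps\}$.

(c) If $\theta<\theta_c$, then with probability tending to one
\[
|U^T\hat x|\le(\log N)^CN^{-1/2},\qquad|\lmax(M)-\lmax(H)|\le(\log N)^CN^{-p/2}.
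\]
\end{theorem}

\begin{remark}
The critical window has width $N^{-1/2}$, against $N^{-1/3}$ for matrices. For one delocalized spike in this window, the probability that $\hat x$ is correlated with the signal tends to the standard normal distribution function at $\omega\theta_c\alpha^p/\sqrt{1-pb/2}$. The error in (c) is $o(1/N)$. Thus $\lmax(M)$ inherits any limit law of $\lmax(H)$ on that scale, such as the Gumbel law of \cite{SZ} for Gaussian entries.
\end{remark}

\begin{remark}
The tail condition in Theorem \ref{thm:top} is optimal. If it fails, then $\limsup_N\P(\lmax(H)\ge t)>0$ for every $t$ \cite{SS}, so $\lmax(M)$ has no deterministic limit. We do not treat the birth of the local outlier at $\theta=\theta_s$.
\end{remark}

Section \ref{sec:comp} compares constrained maxima of $H$ with Gaussian ones to first order. Its method, the separation of large coordinates and the rotation of linear terms, is that of \cite{SS}. In Section \ref{sec:slice} we apply the comparison to pairs of points and deduce that the maximizer on a slice is a smooth function of the entries. Section \ref{sec:law} proves Theorem \ref{thm:law}, using Stein's method as in \cite{Ch,CS} and then an expansion in moments of the kind used in \cite{PRS,RS,KY}. Section \ref{sec:out} treats the outliers. Section \ref{sec:deloc} proves a delocalization estimate and completes the proof of Theorem \ref{thm:top}. The results we quote are listed in the Appendix as (A1)--(A7).

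\section{Comparison with Gaussian Tensors}\label{sec:comp}

For a polynomial $f$ of degree at most $p$, put $\|f\|=\max_{|x|\le1}|f(x)|$. By polarization, $\|f\|$ controls the operator norms of all derivatives of $f$ on the unit ball, with constants independent of $N$. By \eqref{kernel} we have $\|H\|\le N^{-1/2}|J|$, where $|J|$ is the Euclidean norm. Differentiating \eqref{kernel} gives, for $|x|\le1$,
\begin{equation}\label{sumsq}
\sum_I\big(\nabla^k\phi_I(x)[y_1,\dots,y_k]\big)^2\le C|y_1|^2\cdots|y_k|^2 .
\end{equation}

Fix $C_0$ and a sequence $\eps_N\to0$ with $\eps_N\ge1/\log N$. We call $J$, or $H$, \emph{admissible} if the $J_I$ are independent and centered, have variance one, and satisfy
\[
\P(|J_I|>t)\le C_0t^{-2p}\quad(t>0),\qquad \P(|J_I|>t)\le C_0e^{-t/C_0}\quad(t\ge\eps_N\sqrt N).
\]
They need not be identically distributed. All estimates will be uniform over admissible tensors. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$. We write $H^G$ for the tensor with Gaussian entries.

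It is enough to prove the theorems for admissible i.i.d.\ entries. Indeed, let $R=\eps_N\sqrt N$ and $\tau=\E\xi^21_{|\xi|>R}=o(R^{2-2p})$. Replace $\xi$ by $\xi1_{|\xi|\le R}$. Then, with probability $\tau/(R^2-1+\tau)$, replace the result by $\pm R$. The second moment is now one. Since $|\E\xi1_{|\xi|\le R}|\le\tau/R$, the law of the sign can be chosen to make the mean zero. If $\eps_N\to0$ slowly enough, then with probability tending to one no entry has changed, and $\kappa_3,\kappa_4$ change by $o(1)$.

\begin{lemma}\label{lem:trunc}
For large fixed $K$, let $J_I^\flat$ be $J_I1_{|J_I|\le K}$, centered and normalized to variance one. Then w.o.p.\ $\|H-H^\flat\|\le C/K$ and $\|H\|\le C$.
\end{lemma}

\begin{proof}
Call an entry big if $|J_I|>N^{1/2-1/(4p)}$. This has probability at most $CN^{-p+1/2}$. So w.o.p.\ each index belongs to at most $\eps_N^{-1/2}$ big entries, and all entries are at most $\eps_N\sqrt N$. Since $|\phi_I(x)|\le C\sum_{i\in I}x_i^2$, the big entries contribute $O(\eps_N^{1/2})$ to $\|H\|$. Their means are $O(N^{1-p})$ and contribute $o(1)$. What remains of $J-J^\flat$ has independent centered entries of variance $O(K^{-2})$, bounded by $CN^{1/2-1/(4p)}$. Apply (A1) and (A2) to it, and also to $J^\flat$.
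\end{proof}

Fix $k$. Let $\cA$ be a set of $k$-tuples $\mathbf x=(x^1,\dots,x^k)$ of points of the unit ball. For bounded coefficients $c_a$ and a bounded deterministic function $f$, put
\[
Y_\cA(H)=\sup_{\mathbf x\in\cA}\Big[\sum_ac_aH(x^a)+f(\mathbf x)\Big].
\]
This is a convex $CN^{-1/2}$-Lipschitz function of $J$. By (A2) for $H^\flat$ and Lemma \ref{lem:trunc}, for any family of $e^{o(N)}$ such functionals we have, simultaneously,
\begin{equation}\label{conc}
Y_\cA(H)=\E Y_\cA(H)+o(1)\quad\text{w.o.p.}
\end{equation}
Given a subspace $V$, we call $Y_\cA$ \emph{$V$-invariant} if $\cA$ and $f$ are invariant under all orthogonal maps that fix $V$ pointwise. Given a set of indices $S_0$, the \emph{fibers over $S_0$} are the entries $J_{L\cup\{i\}}$ with $L\subset S_0$, $|L|=p-1$, $i\notin S_0$.

\begin{lemma}\label{lem:fiber}
Let $f=0$, and let $|S_0|$ be bounded as $N\to\infty$. Let $\tilde H$ be obtained from $H$ by keeping the fibers over $S_0$ and making all other entries Gaussian.

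(a) Suppose that $|x_i^a|\le\ell^{-2}$ for all $\mathbf x\in\cA$, all $a$, and $i\notin S_0$. Then $\limsup_N|\E Y_\cA(H)-\E Y_\cA(\tilde H)|\le o_\ell(1)$, where $o_\ell(1)\to0$ as $\ell\to\infty$.

(b) If $Y_\cA$ is $V$-invariant and $\dim V\le N/\log N$, then $\E Y_\cA(\tilde H)=\E Y_\cA(H^G)+o(1)$.
\end{lemma}

\begin{proof}
(a) At a cost $C/K+C\eps$, truncate both tensors by Lemma \ref{lem:trunc} and replace $\cA$ by an $\eps$-net of cardinality $e^{C_\eps N}$. Divide the net into classes according to the set
\[
S=S_0\cup\{i:\max_a|x_i^a|>\ell/\sqrt N\}.
\]
Since $|S|\le2kN/\ell^2$, there are $e^{o_\ell(1)N}$ classes. By (A2), the expected maximum over the net is within $Ko_\ell(1)$ of the largest expected maximum over a class. So fix $S$. Deleting the entries with $I\subset S$ costs $C/\ell+o(1)$, by (A1). Every remaining entry that is not a fiber has one index outside $S$ and a further index, possibly equal to it, outside $S_0$. For such entries $|\phi_I(x^a)|\le C/(\ell\sqrt N)$.

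At a cost $C_\eps/\beta$, replace the maximum over the class by
\[
F=(\beta N)^{-1}\log\sum_{\mathbf x}\exp\Big(\beta N\sum_ac_aH(x^a)\Big).
\]
Let $\la\cdot\ra_\beta$ be the corresponding Gibbs average, and write $\partial_I=\partial/\partial J_I$. For the entries just described,
\[
|\partial_I^3F|\le C\beta^2\sqrt N\sum_a\la|\phi_I(x^a)|^3\ra_\beta\le C\beta^2\ell^{-1}\sum_a\la\phi_I(x^a)^2\ra_\beta .
\]
Changing one such entry changes the Gibbs weights by a factor of at most $e^{C\beta K/\ell}$. By (A3), Taylor's formula and \eqref{kernel}, the two expectations of $F$ differ by at most $C_{K,\beta}/\ell$. Let $\ell\to\infty$, then $\beta\to\infty$, then $\eps\to0$ and $K\to\infty$.

(b) The fibers contribute $\sqrt p\sum_L\phi_L(x)\la F_L,x\ra$ to $\tilde H(x)$, where $F_L=N^{-1/2}(J_{L\cup\{i\}})_{i\notin S_0}$. There are boundedly many vectors $F_L$. In probability, their Gram matrix tends to the identity and their projections on $V'=V+\R^{S_0}$ tend to zero. The same holds for independent Gaussian fibers $F_L^G$. Hence there is an orthogonal map $O$, fixing $V'$ and depending only on $(F,F^G)$, with $|O^TF_L-F_L^G|\to0$ in probability for all $L$.

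The rest of $\tilde H$ consists of the terms of a Gaussian tensor whose degree in $(x_i)_{i\notin S_0}$ differs from one. It is independent of the fibers, and its law is invariant under $O$. So $\tilde H\circ O$ is within $o_\P(1)$, in norm, of a Gaussian tensor. Since $Y_\cA(\tilde H\circ O)=Y_\cA(\tilde H)$, the claim follows from \eqref{conc}.
\end{proof}

\begin{proposition}\label{prop:comp}
If $Y_\cA$ is $V$-invariant and $\dim V\le N/\log N$, then w.o.p.\ $Y_\cA(H)\le\E Y_\cA(H^G)+o(1)$. This holds simultaneously for any $e^{o(N)}$ such functionals and subspaces.
\end{proposition}

\begin{proof}
Splitting $\cA$ into boundedly many invariant pieces on which $f$ is nearly constant, we may assume $f=0$. Each tuple has at most $k\ell^4$ indices at which some coordinate exceeds $\ell^{-2}$. So $\cA$ is a union of polynomially many sets $\cA'$ to which Lemma \ref{lem:fiber}(a) applies, each with its own $S_0$. For each of them, $\E Y_{\cA'}(\tilde H)\le\E Y_\cA(\tilde H)=\E Y_\cA(H^G)+o(1)$. Apply \eqref{conc} and let $\ell\to\infty$.
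\end{proof}

\section{The Maximum over a Slice}\label{sec:slice}

Fix a compact set $\cK\subset\cD$. Let $\Pi=\mathrm{Id}-UU^T$ and $x^\perp=\Pi x$. On $\Sl_m$ we have $x=v+x^\perp$ and $|x^\perp|^2=b$.

\begin{lemma}\label{lem:two}
There is $c>0$ such that w.o.p., uniformly in $m\in\cK$, we have $\cE_N(m)=\sqrt{pb}+o(1)$ and
\begin{equation}\label{two}
H(x)+H(x')\le2\sqrt{pb}-c|x-x'|^2+o(1)\qquad\text{for all }x,x'\in\Sl_m.
\end{equation}
\end{lemma}

\begin{proof}
Since $H$ is Lipschitz, it suffices to treat a fixed $m$ and a fixed value $q$ of $\la x,x'\ra$.

On $[-1,1]$ we have $1-s^p\le p(1-s)$. So the Sudakov--Fernique inequality bounds suprema of $H^G$ by those of $\sqrt{p/N}\la\zeta,x\ra$, with $\zeta$ a standard Gaussian vector. By Proposition \ref{prop:comp}, for any subspace $V$ of bounded dimension, w.o.p.
\begin{equation}\label{dist}
H(x)\le\sqrt p\,\dist(x,V)+o(1)\qquad\text{for all unit }x.
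\end{equation}
With $V=\ran U$ this gives the upper bound on $\cE_N(m)$.

On $\Sl_m$, the field $H^G$ is a spherical model with covariance function $\nu(s)=(1-b+bs)^p$. Here $\nu'(1)=pb>p(p-1)b^2=\nu''(1)$. By (A5), its maximum tends to $\sqrt{pb}$. Let $S_0=\{i:|v_i|>\ell^{-2}/2\}$. By Lemma \ref{lem:fiber}(b), the maximum of $\tilde H$ on $\Sl_m$ has the same limit. Apply \eqref{dist} to $\tilde H$ and the subspaces $V=\ran U+\R e_i$, for which $\dist(x,V)^2\le b-(x_i-v_i)^2$. It follows that the maximizer of $\tilde H$ satisfies $\|x-v\|_\infty=o(1)$. It therefore lies in $\{x\in\Sl_m:|x_i|\le\ell^{-2}\text{ for }i\notin S_0\}$. Lemma \ref{lem:fiber}(a) for this set gives the lower bound on $\cE_N(m)$.

By Proposition \ref{prop:comp}, it remains to bound the expected maximum of $H^G(x)+H^G(x')$ over pairs with overlap $q$. All overlaps on $\Sl_m$ are at least $1-2b>0$, and for positive $s,s'$ we have $s^p-s'^p\le ps^{p-1}(s-s')$. Use this with $s=1$ and $s=q$. It shows that the increments of our process are dominated by those of $\la\zeta,x^\perp\ra+\la\zeta',x'^\perp\ra$, where the pairs $(\zeta_i,\zeta_i')$ are i.i.d.\ Gaussian with variances $p/N$ and correlation $q^{p-1}$. The expected maximum is thus at most
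\[
\tfrac12\E|\zeta+\zeta'|\,|x^\perp+x'^\perp|+\tfrac12\E|\zeta-\zeta'|\,|x-x'|\le2\sqrt{pb}\,\cos(\varphi-\psi),
\]
where $\varphi,\psi\in[0,\pi/2]$ are given by $\sin^2\varphi=(1-q)/(2b)$ and $\sin^2\psi=(1-q^{p-1})/2$. Now $\sin^2\psi\le(p-1)b\sin^2\varphi$, so $\varphi-\psi\ge(1-\sqrt{(p-1)b})\sin\varphi$. This proves \eqref{two}.
\end{proof}

\begin{lemma}\label{lem:smooth}
There is $c>0$ such that the following holds w.o.p. For every $m\in\cK$ and every polynomial $B$ of degree at most $p$ with $\|B\|\le c$, the function $H+B$ has a unique maximizer on $\Sl_m$. Its Hessian along $\Sl_m$ is at most $-c$ on the ball of radius $c$ about the maximizer. The maximizer is a smooth function of $(m,B)$, and its derivatives of each order are bounded uniformly in $N$.
\end{lemma}

\begin{proof}
Let $x$ maximize $H$ on $\Sl_m$. By Lemma \ref{lem:two}, $H(x')\le H(x)-c|x-x'|^2+o(1)$ on $\Sl_m$. Compare this with the Taylor expansion along a geodesic of small fixed length. Since third derivatives are bounded, the Hessian at $x$ is at most $-c$. So $H$ is uniformly concave on a ball of fixed radius about $x$, and outside any smaller fixed ball it is below $H(x)$ by a fixed amount. Both properties survive the addition of a small $B$. Write $x=Um+\sqrt b\,\sigma$ with $\sigma$ in the unit sphere of $\ran\Pi$, and apply the implicit function theorem. Its bounds involve only operator norms of derivatives and of the inverse Hessian.
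\end{proof}

From now on $x=x(m)$ denotes the maximizer of $H$ on $\Sl_m$. Define the multiplier $z$ by
\begin{equation}\label{lag}
\Pi\nabla H(x)=zx^\perp .
\end{equation}
Let $G$ be the inverse of the compression of $z-\nabla^2H(x)$ to $(\ran U+\R x)^\perp$, extended by zero. Then $0\le G\le C$, $Gx=0$ and $GU=0$. For $w\in\R^N$ put $F_w(h)=\max_{\Sl_m}(H+h\la w,\cdot\ra)$. Its maximizer is $x+hGw+O(h^2)$. Hence $F_w'(0)=\la w,x\ra$ and $F_w''(0)=\la w,Gw\ra$, and $T(w):=F_w'''(0)$ is a bounded cubic form in $w$. The next lemma replaces the estimates on resolvent forms in \cite{PRS}.

\begin{lemma}\label{lem:iso}
For fixed $m$ and any deterministic unit vector $w$, w.o.p.
\[
\la w,x\ra=\la w,v\ra+o(1),\qquad\la w,Gw\ra=g|\Pi w|^2+o(1),\qquad T(w)=o(1).
\]
These estimates also hold simultaneously for all unit $w$ with at most $p$ nonzero coordinates.
\end{lemma}

\begin{proof}
We may assume $\Pi w\ne0$. Adjoin $\Pi w/|\Pi w|$ to the columns of $U$. By \eqref{dist} and Lemma \ref{lem:two} for the enlarged matrix, uniformly for small $h$,
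\begin{align*}
F_w(h)&=h\la w,v\ra+\max_{s^2\le b}\big[hs|\Pi w|+\sqrt{p(b-s^2)}\big]+o(1)\\
&=h\la w,v\ra+\sqrt{b(p+h^2|\Pi w|^2)}+o(1).
\end{align*}
The fourth derivative of $F_w$ is bounded, so the first three derivatives at zero converge as well. The last claim follows by taking a net of polynomial size.
\end{proof}

Put $w_I=\nabla\phi_I(x)$. Then $\partial_Ix=N^{-1/2}Gw_I$, and
\begin{equation}\label{der}
\begin{gathered}
\partial_I\Xi_N=\phi_I(x),\qquad\partial_I^2\Xi_N=N^{-1/2}\la w_I,Gw_I\ra,\\
\partial_I^3\Xi_N=N^{-1}\big(3\nabla^2\phi_I(x)[Gw_I,Gw_I]+T(w_I)\big).
\end{gathered}
\end{equation}
To see the last formula, perturb $H$ by $h\phi_I$, and separately by $h$ times the affine approximation of $\phi_I$ at $x$. Both maximizers are $x+hGw_I+O(h^2)$. Hence the two maxima differ by $\frac12h^3\nabla^2\phi_I(x)[Gw_I,Gw_I]+O(h^4)$.

\section{Proof of Theorem \ref{thm:law}}\label{sec:law}

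We enlarge $\cK$ slightly whenever necessary. Let $\mathcal G$ be the set of $J$ for which $\|H\|\le C$ and the conclusion of Lemma \ref{lem:smooth} holds. By mollification, choose $\chi(J)\in[0,1]$ equal to one within Euclidean distance $3\eps_N\sqrt N$ of $\mathcal G$, equal to zero beyond distance $4\eps_N\sqrt N$, and with derivatives of each order bounded by a power of $N$. Multiply $\Xi_N,x,z,G$ by $\chi$. They become globally smooth functions of $J$ with polynomially bounded derivatives. W.o.p.\ $\chi=1$ near $J$, even after any one entry is changed to any value in $[-\eps_N\sqrt N,\eps_N\sqrt N]$. The complementary event contributes $O(N^{-D})$ to every expectation below, so we omit $\chi$ from the notation.

\subsection{Gaussian entries}
Put $\tau=N^{-1}\Tr G$. The functions $x,z,\tau$ are $CN^{-1/2}$-Lipschitz in $J$ near $\mathcal G$. By the Poincar\'e inequality, $z$ and $\tau$ have variance $O(1/N)$. Differentiating \eqref{kernel} at unit vectors $x,x'$ with overlap $q$ gives
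\begin{equation}\label{cov}
\begin{aligned}
\sum_I\partial_i\phi_I(x)\,\partial_j\phi_I(x')&=pq^{p-1}\delta_{ij}+p(p-1)q^{p-2}x_i'x_j,\\
\sum_I\partial_i\partial_j\phi_I(x)\,\partial_k\phi_I(x)&=p(p-1)\big(\delta_{ik}x_j+\delta_{jk}x_i+(p-2)x_ix_jx_k\big).
\end{aligned}
\end{equation}
We derive three identities by integration by parts. The first is
\begin{equation}\label{ward1}
\E\cE_N(m)=N^{-1/2}\sum_I\E J_I\phi_I(x)=N^{-1}\sum_I\E\la w_I,Gw_I\ra=p\,\E\tau .
\end{equation}

For the second, start from $\Tr[(z-\nabla^2H(x))G]=N-r-1$. It gives
\[
\E z\tau=1+N^{-3/2}\sum_I\E\,\partial_I\Tr[\nabla^2\phi_I(x)G]+O(1/N).
\]
The matrix $G$ is a smooth function of $x$, $z$ and $\nabla^2H(x)$, and $\partial_Ix$, $\partial_Iz$ are linear in $w_I$. So $\sqrt N\partial_IG=G\nabla^2\phi_I(x)G+\mathcal L(w_I)$, where $\mathcal L$ is a linear map, independent of $I$, with $\|\mathcal L(w)\|\le C|w|$. By \eqref{cov}, $\sum_I\Tr[\nabla^2\phi_I\,\mathcal L(w_I)]=O(N)$. By \eqref{kernel} and $Gx=0$, the terms containing $\nabla^3\phi_I$ sum to zero, and
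\[
\sum_I\Tr[(\nabla^2\phi_I\,G)^2]=p(p-1)\big((\Tr G)^2+\Tr G^2\big).
\]
With the variance bounds, this yields
\begin{equation}\label{ward2}
\E\tau\cdot\big(\E z-p(p-1)\E\tau\big)=1+O(1/N).
\end{equation}

For the third, let $J'=tJ+\sqrt{1-t^2}J''$, with $J''$ an independent copy of $J$ and $0\le t\le1$. Let $x',G',\tau'$ correspond to $(J',m')$, and put $q=\la x,x'\ra$. By \eqref{lag},
\[
z\la x^\perp,x'^\perp\ra=N^{-1/2}\sum_IJ_I\psi_I,\qquad\psi_I=\la\nabla\phi_I(x),x'^\perp\ra .
\]
Here $\sqrt N\partial_I\psi_I=\nabla^2\phi_I(x)[Gw_I,x'^\perp]+t\la\nabla\phi_I(x),G'\nabla\phi_I(x')\ra$. Summing with \eqref{cov}, we get
\begin{equation}\label{ward3}
\big(z-p(p-1)\tau\big)\big(q-\la m,m'\ra\big)=tp\tau'q^{p-1}+N^{-1/2}\delta(\psi)+O(1/N),
\end{equation}
where $\delta(\psi)=\sum_I(J_I\psi_I-\partial_I\psi_I)$ has mean zero. The vector $\psi$ is bounded, by \eqref{sumsq}. It depends on $J$ through $(x,x')$, so its differential has rank at most $2N$ and norm $O(N^{-1/2})$. By (A4), $\E\delta(\psi)^2\le C$.

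Take expectations in \eqref{ward3} with $t=1$ and $m'=m$, and combine with \eqref{ward2}. We find $p(\E\tau)^2=b+O(1/N)$, so $\E\tau=g+O(1/N)$. By \eqref{ward1},
\begin{equation}\label{gmean}
\E\Xi_N(m)=O(N^{-1/2})\quad\text{uniformly on }\cK.
\end{equation}
Moreover $\tau\to g$ and $z-p(p-1)\tau\to1/g$ in probability. Since $pgg'=\sqrt{bb'}$, \eqref{ward3} shows that $q$ converges in probability to the fixed point $q_t$ of the contraction $q\mapsto\la m,m'\ra+t\sqrt{bb'}q^{p-1}$. By the fixed point equation, the derivative of $tq_t^p-\frac p2\sqrt{bb'}\,t^2q_t^{2p-2}$ in $t$ is $q_t^p$. Therefore $\int_0^1q_t^p\,dt=\Gamma(m,m')$.

Let $X=\sum_js_j\Xi_N(m_j)$ and $\sigma^2=\sum s_js_k\Gamma(m_j,m_k)$. By \eqref{der}, the $J$-gradients of $\Xi_N(m)$ at $J$ and of $\Xi_N(m')$ at $J'$ have scalar product $q^p$. So (A4) and \eqref{gmean} give $\E Xe^{ihX}=ih\sigma^2\E e^{ihX}+o(1)$, uniformly for $|h|\le1$. Solving this differential equation, we obtain
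\begin{equation}\label{gclt}
\E e^{iX}\to e^{-\sigma^2/2}.
\end{equation}

\subsection{Tightness}
Fix $k$. Let $\bar\phi_I$ and $\bar w_I$ be the largest norms of the $m$-derivatives, of orders $0,\dots,k$, of $\phi_I(x)$ and of $w_I$. They are bounded. By \eqref{sumsq},
\begin{equation}\label{sums}
\sum_I\bar\phi_I^2\le C,\qquad\sum_I\bar w_I^2\le CN.
\end{equation}
We have $\partial_Iw_I=N^{-1/2}\nabla^2\phi_I(x)Gw_I$, and the matrix $\nabla^2\phi_I(x)G$ has bounded derivatives in $m$ and in $J_I/\sqrt N$. Together with \eqref{der}, this gives
\begin{equation}\label{high}
|\partial_m^\gamma\partial_I^n\Xi_N|\le C\bar w_I^2N^{-(n-1)/2},\qquad n\ge2,\quad|\gamma|\le k.
\end{equation}
By Gronwall's inequality it also gives the following stability property.
\begin{equation}\label{stab}
\begin{gathered}
\text{If $J_I$ changes by $h$, then $\bar w_I$ changes by a bounded factor}\\
\text{and $\bar\phi_I$ changes by at most $C|h|\bar w_I^2N^{-1/2}$.}
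\end{gathered}
\end{equation}
In particular, \eqref{sums} holds in expectation when the $I$th term is evaluated at $J_I=0$, where it is independent of $J_I$.

The Efron--Stein inequality now bounds the variance of $\partial_m^\gamma\Xi_N$ by $C\sum_I\E(\bar\phi_I^2+\bar w_I^2/N)\le C$. By (A3) and \eqref{high} with $n=3$, the mean of $\partial_m^\gamma\Xi_N$ is within $O(1)$ of its Gaussian value. In the Gaussian case, $\E\Xi_N$ is $O(N^{-1/2})$ and its derivatives of every order are $O(N^{1/2})$. By the Landau--Kolmogorov inequality, each of these derivatives is then $o(1)$. Thus $\E|\partial_m^\gamma\Xi_N(m)|^2\le C_\gamma$ on $\cK$ for every $\gamma$. Sobolev embedding proves the first assertion of the theorem.

\subsection{The characteristic function}
Let $\Psi=e^{iX}$, $v_j=Um_j$ and $x_j=x(m_j)$. Fix $\eps>0$; the constants $C$ will not depend on it. Call $I$ \emph{heavy} if $\max_j|\phi_I(v_j)|>\eps$, and \emph{light} otherwise. There are at most $n/\eps^2$ heavy entries. Let $J^t$ have heavy entries distributed as $\xi$, and light entries distributed as $\xi$ with probability $t$ and Gaussian otherwise.

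Fix a light $I$ and regard $\Psi$ as a function of the value $h$ of that entry. Let $\varphi$ and $w$ be the values at $h=0$ of $\max_j|\phi_I(x_j)|$ and $\max_j|\nabla\phi_I(x_j)|$. By \eqref{high}, \eqref{stab}, the chain rule and Young's inequality,
\begin{align}
|\Psi(h)-\Psi(0)-h\Psi'(0)|+h^2|\Psi''(0)|&\le Ch^2(\varphi^2+w^2N^{-1/2}),\label{t2}\\
|\Psi^{(3)}(0)|+|\Psi^{(4)}(0)|&\le C(\varphi^2+w^2N^{-1}),\label{t4}\\
|\Psi^{(5)}(h)|&\le C\big(\varphi^3+(1+|h|^3)w^2N^{-3/2}\big).\label{t5}
\end{align}
By Lemma \ref{lem:iso}, $\|x_j-v_j\|_\infty=o(1)$. With \eqref{sums} and \eqref{stab}, this gives the following bounds for sums over light $I$:
\[
\sum\E\varphi^2\le C,\qquad\sum\E w^2\le CN,\qquad\sum\E\varphi^3\le C\eps+o(1).
\]

In (A3), expand $\Psi(h)$ to fourth order at zero. For $|h|\le N^{1/6}$, bound the remainder by \eqref{t5}, using $\E|\xi|^5\le C$ and $\E|\xi|^81_{|\xi|\le N^{1/6}}\le CN^{1/3}$. For $|h|>N^{1/6}$, bound it by \eqref{t2} and \eqref{t4}; on this range the second and fourth moments of $\xi$ are $O(N^{-2/3})$ and $O(N^{-1/3})$. The total remainder is $O(\eps)+o(1)$. Next, move the point of evaluation of $\Psi^{(3)}$ and $\Psi^{(4)}$ from $0$ to $J_I^t$. By \eqref{t5} and $\E J_I^t=0$, this causes an error of the same size. Thus
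\begin{equation}\label{ode}
\frac d{dt}\E\Psi(J^t)=\sum_{I\text{ light}}\E\Big[\frac{\kappa_3}6\partial_I^3\Psi+\frac{\kappa_4}{24}\partial_I^4\Psi\Big](J^t)+O(\eps)+o(1).
\end{equation}
Write primes for $\partial_I$. Then
\begin{align*}
\partial_I^3\Psi&=\Psi\,(iX'''-3X'X''-iX'^3),\\
\partial_I^4\Psi&=\Psi\,(-3X''^2+iX''''-4X'X'''-6iX'^2X''+X'^4).
\end{align*}
By \eqref{sums} and \eqref{high}, all terms other than $X'''$, $X'X''$ and $X''^2$ sum to $O(\eps)+o(1)$. In these three we may restore the heavy $I$ at a cost $o(1)$.

We evaluate them by \eqref{der}. The vector $w_I$ and the matrix $\nabla^2\phi_I$ are supported on the indices of $I$. So Lemma \ref{lem:iso} allows us to replace $G$ by $g\Pi$ and to drop $T$. The total error is $o(1)$, because $\sum|w_I|^2\le CN$ and $\sum|\phi_I||w_I|^2\le C\sqrt N$. We may then replace $\Pi$ by the identity, since $\sum|U^Tw_I|^2\le C$. We are left with three explicit sums. For unit vectors $x,x'$, up to errors $O(N^{-1/2})$,
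\begin{align*}
N^{-1}\sum_I\nabla^2\phi_I(x)[\nabla\phi_I(x),\nabla\phi_I(x)]&=(p(p-1))^{3/2}\,\bar x^2\sum_{|L|=p-2}\phi_L(x)^3,\\
N^{-1/2}\sum_I\phi_I(x)|\nabla\phi_I(x')|^2&=p^{3/2}\,\bar x\sum_{|L|=p-1}\phi_L(x)\phi_L(x')^2,\\
N^{-1}\sum_I|\nabla\phi_I(x)|^2|\nabla\phi_I(x')|^2&=p^2\sum_{|L|=p-1}\phi_L(x)^2\phi_L(x')^2 .
\end{align*}
Indeed, expand the left sides into monomials. A summation index that carries total degree $0$, $1$, or at least $2$ contributes at most $N$, $\sqrt N$, or $1$, respectively. In the first sum, the only terms that survive are those where the derivatives fall on two distinct indices $i,j$ of multiplicity one; there $\phi_I=\sqrt{p(p-1)}\,x_ix_j\phi_L$. In the other two, all derivatives must fall on a single index $i$ of multiplicity one; there $\phi_I=\sqrt p\,x_i\phi_L$. By the same count, we may drop the conditions $i\ne j$ and $i,j\notin L$.

By Lemma \ref{lem:iso}, $\bar x_j=\bar v_j+o(1)$ and $\max_L|\phi_L(x_j)-\phi_L(v_j)|=o(1)$. Since $\sum_L\phi_L^2\le1$, we may replace each $x_j$ by $v_j$ on the right sides. Now \eqref{ode} reads $\frac d{dt}\E\Psi=D_N\E\Psi+O(\eps)+o(1)$, where
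\[
D_N=i\sum_js_j\mu_N(m_j)-\frac12\sum_{j,k}s_js_k\Sigma_N(m_j,m_k)
\]
is deterministic and bounded. Hence $\E\Psi(J^1)=e^{D_N}\E\Psi(J^0)+O(\eps)+o(1)$.

Finally, put $a_I=\sum_js_j\phi_I(v_j)$. By \eqref{der} and Lemma \ref{lem:iso}, setting the heavy entries to zero decreases $X$ by $\sum_{\rm heavy}a_IJ_I+o_\P(1)$. What remains is independent of the heavy entries. Apply this both to $J^0$ and to the Gaussian tensor, and use \eqref{gclt}:
\[
\E\Psi(J^0)=e^{-\sigma^2/2}\prod_{I\text{ heavy}}e^{a_I^2/2}\,\E e^{ia_I\xi}+o(1).
\]
Extending the product to all $I$ costs $O(\sum_{\rm light}|a_I|^3)=O(\eps)$. We have $\sum a_I^2=\sum s_js_k\la m_j,m_k\ra^p$ and $\sum a_IJ_I=\sum s_jW(v_j)$. Letting $\eps\to0$ proves \eqref{char}. \qed

\section{Outliers of the Deformed Tensor}\label{sec:out}

\begin{proof}[Proof of Theorems \ref{thm:exist} and \ref{thm:rep}]
Let $(\lambda,x)$ be an eigenpair in the stated range, and let $m=U^Tx$. Then $H(x)\ge\sqrt{pb(m)}-C\eps$. By \eqref{two}, $x$ lies in the ball of concavity about $x(m)$. Since $x$ is a critical point of $H$ on $\Sl_m$, it equals $x(m)$. In the coordinates $(m,\sigma)$ of Lemma \ref{lem:smooth}, one sees that $x(m)$ is an eigenvector of $M$ if and only if $m$ is a critical point of
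\[
P+\cE_N=\Phi+N^{-1/2}\Xi_N,\qquad\Phi(m):=P(m)+\sqrt{pb(m)}.
\]

By \eqref{rho}, $\sqrt{p/b}=p\theta\alpha^{p-2}$. It follows that $\nabla\Phi(\alpha y)=0$, $\Phi(\alpha y)=\rho$ and $\nabla^2\Phi(\alpha y)=-Q$. The vector $y$ is an eigenvector of $Q$ with eigenvalue $p\theta\alpha^{p-2}(b^{-1}-p+1)>0$. On the orthogonal complement of $y$, the matrix $-Q$ is $\alpha^{p-2}$ times the spherical Hessian of $P$. So $Q$ is invertible.

By Theorem \ref{thm:law}, $N^{-1/2}\Xi_N$ is $O_\P(N^{-1/2})$ in $C^2$. The implicit function theorem gives a unique critical point near $\alpha y$, and Taylor's formula gives both expansions in Theorem \ref{thm:rep}. The Hessian of $P+\cE_N$ is the Schur complement, in the Hessian of $M$, of the negative definite block along $\Sl_m$. This proves the claim about positive eigenvalues.
\end{proof}

To identify the largest eigenvalue we must also exclude the slices outside $\cD$.

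\begin{lemma}\label{lem:prof}
Let $\theta\ge0$. Put $\lambda_*=E_0$ if $\theta\le\theta_c$, and $\lambda_*=\rho$ otherwise. Let $\mathcal Z$ be $\{0\}$, $\{0,\alpha\}$ or $\{\alpha\}$ according as $\theta<\theta_c$, $\theta=\theta_c$ or $\theta>\theta_c$. For every $\eps>0$ there is $\delta>0$ such that w.o.p.
\[
H(x)+\theta|U^Tx|^p\le\lambda_*-\delta\qquad\text{for all unit $x$ with }\dist(|U^Tx|,\mathcal Z)\ge\eps .
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:comp} and a net of directions in $\ran U$, we may assume that $H$ is Gaussian and that $U=u$ is one vector. The functions $a\mapsto\E\max_{\la u,x\ra=a}H$ are even and equicontinuous. Pass to a subsequence along which they converge to a function $e$. We know that $e(0)=E_0$, and that $e(a)=\sqrt{p(1-a^2)}$ when $1-a^2<1/(p-1)$. Let $a\in[0,1]$ maximize $e(a)+\theta a^p$, and call the maximum $\lambda$. Then $a<1$ and $\lambda\ge\lambda_*\ge E_0$. It suffices to show that $a\in\mathcal Z$.

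Put $b=1-a^2$. If $b<1/(p-1)$, then $a$ is a critical point of $\theta a^p+\sqrt{p(1-a^2)}$. So $\theta>\theta_s$, $a=\alpha$ and $\lambda=\rho$, which forces $\theta\ge\theta_c$. If $a=0$, then $\lambda=E_0$, which forces $\theta\le\theta_c$. It remains to exclude $1/(p-1)\le b<1$.

By concentration, the maximizer of $H(x)+\theta\la u,x\ra^p-(\la u,x\ra-a)^2$ has overlap $a+o_\P(1)$ and value $\lambda+o_\P(1)$. So the mean number of critical points with about this overlap and value is not exponentially small. By the Kac--Rice formula and (A6), as in \cite{BMMN}, its exponential rate is at most
\[
\Theta(\lambda)+\frac12\log b+\lambda s-\frac{s^2}2\Big(1+\frac{pb}{1-b}\Big),\qquad s=\theta a^p .
\]
Maximizing over $s$ bounds this by
\[
\psi(b)=\Theta(\lambda)+\frac12\log b+\frac{\lambda^2(1-b)}{2(1+(p-1)b)} .
\]
The derivative $\psi'$ has the sign of $(1+(p-1)b)^2-p\lambda^2b$. The smaller root of this quadratic is $b_-=p\,\mathsf g(\lambda)^2<1/(p-1)$, and substitution in \eqref{Theta} gives $\psi(b_-)=0$. To the right of $b_-$, the function $\psi$ first decreases and then increases. Since $\psi(1)=\Theta(\lambda)\le0$, it is negative on $(b_-,1)$. This is a contradiction.
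\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}(a)]
Let $\cK\subset\cD$ be a thin closed annulus about $\{|m|=\alpha\}$. The maximum of $\Phi$ on $\cK$ is $\rho$, and it is attained exactly on $\alpha\mathcal Y$. Since $\Xi_N$ is bounded in probability in $C^1(\cK)$, for fixed $\omega$ we have
\begin{equation}\label{ann}
\max_\cK\big[(1+\omega N^{-1/2})P+\cE_N\big]=\rho+N^{-1/2}\Big(\omega\theta\alpha^p+\max_{y\in\mathcal Y}\Xi_N(\alpha y)+o_\P(1)\Big).
\end{equation}
Take $\omega=0$. As $P(m)\le\theta|m|^p$, Lemma \ref{lem:prof} shows that $|U^T\hat x|\to\alpha$. Hence \eqref{ann} equals $\lmax(M)$ with probability tending to one.
\end{proof}

\section{Delocalization and Proof of Theorem \ref{thm:top}(b) and (c)}\label{sec:deloc}

Near $U^Tx=0$ many local maxima compete, and Lemma \ref{lem:smooth} is not available. We use the following estimate instead. Put $\ell_N=(\log N)^{2p}$ and $\Delta(x)=\lmax(H)-H(x)+\ell_N/N$.

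\begin{proposition}\label{prop:deloc}
Let $\delta_N\to0$. With probability tending to one, $|\lmax(H)-E_0|\le C\ell_N/N$, and $|U^Tx|^2\le C\Delta(x)$ for all unit $x$ with $\Delta(x)\le\delta_N$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:top}(b) and (c)]
Let $x_0$ maximize $H$. Let $x$ maximize $M$ on $\{|U^Tx|\le\eps\}$, where $\eps$ is small and fixed. By Proposition \ref{prop:deloc}, $M(x)\ge M(x_0)=E_0+o_\P(1)$. By Lemma \ref{lem:prof}, applied with $\max(\theta,0)$, we get $|U^Tx|=o_\P(1)$, and so $\Delta(x)=o_\P(1)$. The inequality $M(x)\ge M(x_0)$ and Proposition \ref{prop:deloc} now give $\Delta(x)-\ell_N/N\le C\Delta(x)^{p/2}$. Since $p\ge3$, it follows that $\Delta(x)\le2\ell_N/N$. Therefore, with probability tending to one,
\[
|U^Tx|^2\le C\ell_N/N,\qquad M(x)=\lmax(H)+O\big((\ell_N/N)^{p/2}\big)=E_0+o(N^{-1/2}).
\]
If $\theta<\theta_c$, Lemma \ref{lem:prof} shows that the global maximum lies in this region, which proves (c). If $\theta=\theta_c$, it shows that $\lmax(M)$ is the larger of $M(x)$ and \eqref{ann}, which proves (b).
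\end{proof}

The rest of the section proves Proposition \ref{prop:deloc}. In the notation of (A6), put $g_0=\mathsf g(E_0)$ and $c_0=-\Theta'(E_0)=E_0-pg_0>0$. The equation for $\mathsf g$ gives
\begin{equation}\label{gap}
c_0pg_0=1-pg_0^2<1 .
\end{equation}
This inequality says that the energy gained from a large coordinate cannot pay for its small probability.

A \emph{peak} is a nondegenerate local maximum on the sphere. We write $G_x$ for minus the inverse of the spherical Hessian at $x$, and $\pi_S$ for the projection on $\R^S$.

\begin{lemma}\label{lem:land}
There is $\gamma>0$ such that, for every $\eps>0$, the following statements hold w.o.p.\ if $\delta_0>0$ is small enough.

(i) We have $\lmax(H)\le E_0+o(1)$. At every unit $x$ with $H(x)\ge E_0-\delta_0$, the spherical Hessian is at most $-\gamma$, and
\[
|\pi_Sx|\le\eps,\qquad\|\pi_SG_x\pi_S\|\le g_0+\eps\qquad\text{for all }|S|\le N/\log N.
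\]

(ii) For each fixed $u\in(0,\delta_0]$, there are at most $e^{(c_0+\eps)uN}$ peaks above $E_0-u$.
\end{lemma}

At a point as in (i), the gradient is $O(\sqrt{\delta_0})$. So the point lies within $O(\sqrt{\delta_0})$ of a peak, and $H$ is uniformly concave on a ball of fixed radius about that peak. It follows that the lemma also holds, simultaneously, for all polynomials $f$ of degree at most $p$ with $\|f-H\|\le\eta_N$, for any given $\eta_N\to0$.

\begin{proof}
(i) First let $H$ be Gaussian, and fix $S$. Let $x$ be uniform on the sphere, let $X$ be the GOE matrix in (A6), and let $\lambda$ be close to $E_0$. Consider the events
\[
\|X\|>\tfrac p2(E_\infty+E_0),\qquad|\pi_Sx|>\eps,\qquad\|\pi_S(p\lambda-X)^{-1}\pi_S\|>g_0+\eps .
\]
Each has probability at most $e^{-c(\eps)N}$. For the last one, use the concentration of the spectrum of $X$, the uniform distribution of its eigenvectors, and a net of size $e^{o(N)}$ in $\R^S$. Now apply the Kac--Rice formula, the Cauchy--Schwarz inequality and $\Theta(E_0)=0$. With probability tending to one, none of these events occurs at any critical point above $E_0-\delta$, if $\delta$ is small. By (A7), two such critical points have overlap in $[-\eps,\eps]\cup\{\pm1\}$. Each connected component of $\{H\ge E_0-\delta\}$ contains a local maximum, and by the Hessian bound it lies within $C\sqrt\delta$ of it. So all these bounds extend to every point above $E_0-\delta$, with errors $O(\sqrt\delta)$.

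We transfer them as follows. Let $R(\mathbf x)=\sum c_aH(x^a)+f(\mathbf x)$ be $\R^S$-invariant. Suppose that in the Gaussian case, with probability tending to one, $R\le0$ whenever $H(x^1),H(x^2)\ge E_0-\delta$. Since $|R|\le C$, we then have
\[
\sup_{\mathbf x}\big[H(x^1)+H(x^2)+(\delta/C)R(\mathbf x)\big]\le2E_0+o(1).
\]
By Proposition \ref{prop:comp}, the same holds w.o.p.\ for admissible $H$, and for all $S$ at once. Thus $R\le\eps$ whenever $H(x^1),H(x^2)\ge E_0-\eps\delta/(3C)$.

Each of our bounds has this form. Indeed, $\nabla^2H(x)[y,y]$ is a fixed linear combination of values of $H$ on the line $x+\R y$, and
\[
\|\pi_SG_x\pi_S\|=\max_{y\perp x,\ |y|\le1/\gamma}\big[2|\pi_Sy|+\nabla^2H(x)[y,y]-pH(x)|y|^2\big],
\]
where $H(x)$ may be replaced by $E_0$ at a cost $O(\delta)$. This proves (i). It also shows that two peaks $x\ne\pm x'$ above $E_0-\delta_0$ satisfy $|\la x,x'\ra|\le\eps$.

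(ii) We first show that $N^{-1}\Tr G_x\ge g_0-\eps$ at all such peaks. Fix a unit vector $x$. Each matrix $\nabla^2\phi_I(x)$ has rank at most $p$, and $\sum_I\|\nabla^2\phi_I(x)\|^3\le CN^2$. By (A3), the mean Stieltjes transform of $\nabla^2H^\flat(x)$ is within $O(N^{-1/2})$ of the Gaussian one. So its limiting spectral law is that of $X$ (see also \cite{AG}). Let $\varphi(s)=1/(pE_0-s)$ for $s\le pE_\infty$, continued linearly to the right. Then $N^{-1}\Tr\varphi(\nabla^2H^\flat(x))$ has mean $g_0+o(1)$, and it is convex and $C/N$-Lipschitz in $J^\flat$. By (A2), fixed deviations have probability $e^{-cN^2}$. A net on the sphere, Lemma \ref{lem:trunc} and interlacing give the claim.

Now suppose that there are $e^{\varsigma N}$ peaks above $E_0-u$, where $\varsigma\le2c_0u$ is fixed. Select that many, and discard at most half so that no two are antipodal. Add $sH'$ to $H$, where $H'$ is an independent Gaussian tensor. Moving from a peak $x$ by $sG_x\nabla H'(x)$, we reach a value of at least
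\[
E_0-u+sH'(x)+\tfrac12s^2\la\nabla H'(x),G_x\nabla H'(x)\ra-Cs^3 .
\]
The quadratic form is at least $pg_0-C\eps$, except with conditional probability $e^{-c(\eps)N}$. For small $u$, this therefore holds at all the selected peaks. By Slepian's inequality, one of them has $H'(x)\ge(1-\eps)\sqrt{2\varsigma}$, with conditional probability tending to one.

On the other hand, $(H+sH')/\sqrt{1+s^2}$ is admissible with slightly larger constants. So w.o.p.\ $\lmax(H+sH')\le E_0(1+s^2/2)+o(1)$. Our supposition thus fails w.o.p., unless
\[
s(1-\eps)\sqrt{2\varsigma}\le u+\tfrac12s^2(c_0+C\eps+Cs).
\]
With $s=\sqrt{2u/c_0}$, this says $\varsigma\le(c_0+C\eps+C\sqrt u)u$. Renaming $\eps$ proves (ii).
\end{proof}

By \eqref{gap}, we can fix $\beta\in(c_0,1/(pg_0))$. Choose $\eps$ small depending on $\beta$, and $\delta_0$ from Lemma \ref{lem:land}. Then choose $\delta\ll\delta_0$ so small that the bound on $|\pi_Sx|$ above $E_0-\delta$ is much smaller than $\eps^2$ and $\delta_0$. Put $\Lambda=(A\log N/N)^{1/2}$, with $A$ large. Let $a$ be a deterministic vector with
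\begin{equation}\label{field}
|a|\le\eta_N\to0,\qquad\|a\|_\infty\le\eps\Lambda .
\end{equation}
Let $f=H+\la a,\cdot\ra$. We allow one entry of $H$ in $f$ to be frozen at a deterministic value in $[-\eps_N\sqrt N,\eps_N\sqrt N]$. Define
\[
Z=e^{-\sqrt N}+\sum_{x\text{ peak of }f}\chi_0(f(x))\,e^{\beta N(f(x)-E_0)},
\]
where $\chi_0$ increases smoothly from $0$ at $E_0-\delta$ to $1$ at $E_0-\delta/2$. Applying Lemma \ref{lem:land}(ii) at finitely many levels, we see that w.o.p.
\begin{equation}\label{bdry}
\text{the peaks with values in }[E_0-\delta_0,E_0-\delta/2]\text{ have total weight at most }e^{-cN}.
\end{equation}
For a peak $x$, put $S(x)=\{i:|x_i|>\Lambda\}$ and $d(x)=|\pi_{S(x)}x|$.

\begin{lemma}\label{lem:cav}
For every $D$, if $A$ is large enough, then with probability $1-O(N^{-D})$,
\[
\sum_{x}e^{\beta N(f(x)-E_0)+\eps Nd(x)^2}\le N^{-D}Z,
\]
where the sum is over the peaks with $f(x)\ge E_0-\delta$ and $S(x)\ne\emptyset$.
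\end{lemma}

\begin{proof}
Let $x$ be such a peak, and write $S=S(x)$, $d=d(x)$. Then $|S|\Lambda^2\le d^2$, so $|S|\le N/\log N$ and $d$ is small. Let $y$ maximize $f$ on the subsphere $\{\pi_Sy=0\}$, within the ball of concavity about $x$. The spherical gradient of $f$ at $y$ is $h=\pi_S\nabla f(y)$. By uniform concavity, $|x-y|$ and $|h|$ are comparable to $d$. By Taylor's formula and Lemma \ref{lem:land}(i),
\begin{equation}\label{gain}
f(x)-f(y)=\tfrac12\la h,G_yh\ra+O(d^3)\le\tfrac12(g_0+2\eps)|h|^2 .
\end{equation}
Let $y'$ be $y$ with its coordinates clipped to $[-\Lambda,\Lambda]$. Then $|y-y'|\le Cd\le\eps^2$. Take $K=1/\eps$ in Lemma \ref{lem:trunc}, and put
\[
\tilde h(y)=h_1+h_2,\qquad h_1=\pi_S\nabla H(y'),\qquad h_2=\pi_S\big(\nabla H^\flat(y)-\nabla H^\flat(y')\big).
\]
We claim that $|h-\tilde h|\le C\eps d$. Indeed, $H-H^\flat$ contributes at most $C\eps|y-y'|$. The field contributes $|\pi_Sa|\le\eps d$. The frozen entry contributes $o(d)$, because $\|y\|_\infty\le Cd$. Hence \eqref{gain} gives
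\begin{equation}\label{gain2}
\beta(f(x)-f(y))+2\eps d^2\le\tfrac12\gamma_1|\tilde h|^2,\qquad\gamma_1=\beta g_0+C\eps .
\end{equation}

Now fix a nonempty $S$ with $|S|\le N/\log N$, and condition on the entries that avoid $S$. They determine the finite set $\mathcal P_S$ of peaks $y$ of $f$ on the subsphere with $f(y)\ge E_0-\delta_0$ and $|y-y'|\le\eps^2$. For $y\in\mathcal P_S$ and $\zeta\in\R^S$ with $|\zeta|\le C$,
\[
N\la\zeta,h_1\ra=\sqrt{pN}\sum_{i\in S}\ \sum_{|L|=p-1,\ L\cap S=\emptyset}\zeta_i\,\phi_L(y')\,J_{L\cup\{i\}} .
\]
Each coefficient $s$ in this sum is $O(\sqrt N\Lambda^2)=O(N^{-1/2}\log N)$. By admissibility, $\E|J_I|^3e^{|sJ_I|}\le N^{o(1)}$, and so $\E e^{sJ_I}\le e^{(1+o(1))s^2/2}$. The squares of the coefficients sum to at most $pN|\zeta|^2$. By Hoeffding's lemma, $N\la\zeta,h_2\ra$ is sub-Gaussian with parameter $CNK^2|y-y'|^2|\zeta|^2\le C\eps^2N|\zeta|^2$. H\"older's inequality gives
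\[
\E e^{N\la\zeta,\tilde h\ra}\le e^{N(p+C\eps)|\zeta|^2/2}.
\]

Let $\zeta$ now be Gaussian in $\R^S$ with covariance $\gamma_1/N$. Since $|S|=o(N)$, for $|\tilde h|\le1$ we have $e^{N\gamma_1|\tilde h|^2/2}\le2\E_\zeta[e^{N\la\zeta,\tilde h\ra};|\zeta|\le\gamma_1+1]$. For small $\eps$ we have $\gamma_1(p+C\eps)<1$, by the choice of $\beta$. Therefore
\[
\E\big[e^{N\gamma_1|\tilde h|^2/2};|\tilde h|\le1\big]\le C^{|S|}.
\]
Let $Y_S$ be the average of $e^{N\gamma_1|\tilde h(y)|^2/2}1_{|\tilde h(y)|\le1}$ over $y\in\mathcal P_S$, with weights proportional to $e^{\beta Nf(y)}$. Put $Y_S=0$ if $\mathcal P_S$ is empty. Then $\E Y_S\le C^{|S|}$.

W.o.p., distinct points of $\mathcal P_S$ lie near distinct peaks of $f$, which are at least as high. By \eqref{bdry}, $\sum_{y\in\mathcal P_S}e^{\beta N(f(y)-E_0)}\le2Z$ for all $S$. For each $S$, the map $x\mapsto y$ is injective. By \eqref{gain2} and $Nd^2\ge A|S|\log N$, the sum in the lemma is at most $2Z\sum_SN^{-\eps A|S|}Y_S$. The last sum has mean $O(N^{1-\eps A})$. Markov's inequality finishes the proof.
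\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deloc}]
First let $H$ be Gaussian. A peak $x$ of $H$ gives a peak of $f$ of height at most $H(x)+\la a,x\ra+C|a|^2$. Given the critical values, each critical point is uniform on the sphere, so $\E e^{\beta N\la a,x\ra}\le e^{CN|a|^2}$. By \eqref{gz} and Markov's inequality, $\log Z\le CN|a|^2+\ell_N$ with probability $1-O(N^{-1/2})$. If $a=0$, then by (A7), $\log Z\ge-\ell_N$ with probability tending to one.

Next we replace the Gaussian entries one at a time. Fix $I$. W.o.p., Lemma \ref{lem:land} holds for all values $|J_I|\le\eps_N\sqrt N$ at once. Then $\log Z$ is smooth in $J_I$, and its first three derivatives are $O(N^{3/2})$. The terms in which $\chi_0$ is differentiated are negligible, by \eqref{bdry}. The computation leading to \eqref{der} applies to the height of any peak. For a peak with $S(x)=\emptyset$ it gives
\[
|\partial_I^k(Nf(x))|\le C(\sqrt N\Lambda^p)^k,\qquad k=1,2,3 .
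\]
By Lemma \ref{lem:cav}, for each frozen value of $J_I$, the same bound holds for $\partial_I^k\log Z$ with probability $1-O(N^{-D})$. Let $\varphi$ be a bounded function whose first three derivatives are $O(1/\ell_N)$. Use Taylor's formula with integral remainder, and sum over $I$. The total change of $\E\varphi(\log Z)$ is at most
\[
CN^p(\sqrt N\Lambda^p)^3/\ell_N+N^{-1}\le C(\log N)^{3p/2}/\ell_N=o(1/\log N),
\]
where we used $p\ge3$. So both Gaussian bounds hold for admissible $H$, with $2\ell_N$ in place of $\ell_N$. In particular, with probability $1-o(1/\log N)$,
\begin{equation}\label{up}
\max_{|x|=1}\big[H(x)+\la a,x\ra\big]\le E_0+C|a|^2+C\ell_N/N.
\end{equation}
For the lower bound on $\lmax(H)$, take $a=0$ and two values $\beta<\beta'$, with the same $\delta$. Then
\[
e^{-2\ell_N}\le Z_{\beta'}\le e^{-\sqrt N}+Z_\beta\,e^{(\beta'-\beta)N(\lmax(H)-E_0)},\qquad Z_\beta\le e^{2\ell_N}.
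\]
This proves the first claim of the proposition.

Let $u$ be a column of $U$, and let $t\in[N^{-1/2},2\sqrt{\delta_N}]$ be a power of $2$. Write $u=u'+u''$, where $u''$ consists of the coordinates larger than $\eps\Lambda/t$ in absolute value. The vectors $a=\pm tu'$ satisfy \eqref{field}. There are $O(\log N)$ of them, so \eqref{up} holds for all of them at once.

Let $x$ be a peak of $H$ with $\Delta=\Delta(x)\le\delta_N$, and choose $t\in[\sqrt\Delta,2\sqrt\Delta]$. By \eqref{up}, $t|\la u',x\ra|\le C\Delta$. By Lemma \ref{lem:cav} with $a=0$, we have $d(x)^2\le C\Delta$. Since $u''$ has at most $t^2/(\eps\Lambda)^2$ nonzero coordinates, $|\la u'',x\ra|\le t/\eps+d(x)$. Thus $|\la u,x\ra|\le C\sqrt\Delta$. Finally, by uniform concavity, any other $x$ with $\Delta(x)\le\delta_N$ lies within $C\sqrt{\Delta(x)}$ of a higher peak.
\end{proof}

\section{Appendix}

Here we state the results used above. For the Sudakov--Fernique, Slepian, Efron--Stein and Gaussian concentration inequalities, see \cite{BLM}.

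\textbf{(A1)} (Boedihardjo \cite{Bo}.) If the $J_I$ are independent and centered, with variances at most $\sigma^2$ and $|J_I|\le K$, then $\E\|\sum_IJ_I\phi_I\|\le C_p(\sigma\sqrt N+K\log^2N)$.

\textbf{(A2)} (Talagrand's inequality \cite{BLM}.) A convex $1$-Lipschitz function $F$ of independent variables bounded by $K$ satisfies $\P(|F-\E F|>t)\le Ce^{-ct^2/K^2}$.

\textbf{(A3)} (Lindeberg's method, in the form used in \cite{KY2}.) Let $J^0$ and $J^1$ have independent entries. Independently for each $I$, let $J_I^t$ equal $J_I^1$ with probability $t$ and $J_I^0$ otherwise. Let $F_I(h)$ be $F(J^t)$ with the $I$th entry set to $h$. Then
\[
\frac d{dt}\E F(J^t)=\sum_I\E\big[F_I(J_I^1)-F_I(J_I^0)\big].
\]

\textbf{(A4)} (Gaussian identities \cite{Ch,NP}.) Let $J,J''$ be independent standard Gaussian vectors. For a smooth vector field $\psi$ and smooth functions $F_1,F_2$, all with bounded derivatives,
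\begin{gather*}
\E\Big(\sum_I(J_I\psi_I-\partial_I\psi_I)\Big)^2\le\E|\psi|^2+\E\|D\psi\|_{HS}^2,\\
\E F_1F_2-\E F_1\E F_2=\int_0^1\E\sum_I\partial_IF_1(J)\,\partial_IF_2\big(tJ+\sqrt{1-t^2}J''\big)\,dt .
\end{gather*}

\textbf{(A5)} (\cite{BCNS}; see also \cite{CS}.) Let $\nu$ be a polynomial with nonnegative coefficients and $0<\nu''(1)<\nu'(1)$. The maximum of the centered Gaussian field on the unit sphere of $\R^N$ with covariance $N^{-1}\nu(\la x,x'\ra)$ tends in probability to $\sqrt{\nu'(1)}$. The linear term of $\nu$ plays the role of the external field in those papers.

\textbf{(A6)} (\cite{ABC,Su,BMMN}.) For a unit vector $x$, the value $H^G(x)$, the spherical gradient at $x$, and the restriction $X$ of $\nabla^2H^G(x)$ to the tangent space are independent and Gaussian. The first has variance $1/N$, the second has covariance $p/N$ times the identity, and $X$ is a GOE matrix with off-diagonal variance $p(p-1)/N$. The spherical Hessian is $X-pH^G(x)$.

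For $\lambda>E_\infty$, let $\mathsf g=\mathsf g(\lambda)$ be the smaller root of $p(p-1)\mathsf g^2-p\lambda\mathsf g+1=0$. It is the limit of $N^{-1}\Tr(p\lambda-X)^{-1}$. For $k=1,2$ and bounded symmetric $B$ of rank at most one, locally uniformly in $\lambda$,
\[
\frac1{kN}\log\E|\det(p\lambda-X-B)|^k\le-\log\mathsf g+\tfrac12p(p-1)\mathsf g^2+o(1).
\]
The mean number of critical points of $H^G$ above $\lambda$ is $e^{N\Theta(\lambda)+o(N)}$, where
\begin{equation}\label{Theta}
\Theta(\lambda)=\tfrac12\big(1-\log(p\mathsf g^2)+p(p-1)\mathsf g^2-\lambda^2\big).
\end{equation}
The function $\Theta$ is concave and strictly decreasing. Its zero is $E_0=\lim\E\lmax(H^G)$.

\textbf{(A7)} For every $\eps>0$ there is $\delta>0$ with the following property \cite[Theorem 5 and Lemmas 6, 7]{Su}. With probability tending to one, $H^G$ has no two critical points above $E_0-\delta$ with $\eps<|\la x,x'\ra|<1$.

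By \cite[Corollary 2 and Proposition 3]{SZ}, $N(\lmax(H^G)-E_0)+(2c_0)^{-1}\log N$ is tight. Moreover, the intensity of the values $N(H^G(x)-E_0)$ at critical points is $O(N^{-1/2}e^{-c_0s})$ at $s$, uniformly on any range $|s|=o(N)$. Outside a large enough range of this kind, we use (A6) and the bound $\Theta(\lambda)\le c_0(E_0-\lambda)$. For $\beta>c_0$ and small $\delta_0$, this gives
\begin{equation}\label{gz}
\P(\lmax(H^G)>E_0)\le CN^{-1/2},\qquad\E\sum_xe^{\beta N(H^G(x)-E_0)}\le C,
\end{equation}
where the sum is over the critical points with values in $[E_0-\delta_0,E_0]$.

\begin{thebibliography}{99}
\bibitem{AG} B. Au, J. Garza-Vargas, \emph{Spectral asymptotics for contracted tensor ensembles}, Electron. J. Probab. 28 (2023).
\bibitem{ABC} A. Auffinger, G. Ben Arous, J. \v Cern\'y, \emph{Random matrices and complexity of spin glasses}, Comm. Pure Appl. Math. 66 (2013).
\bibitem{BBP} J. Baik, G. Ben Arous, S. P\'ech\'e, \emph{Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices}, Ann. Probab. 33 (2005).
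\bibitem{BCNS} D. Belius, J. \v Cern\'y, S. Nakajima, M. Schmidt, \emph{Triviality of the geometry of mixed $p$-spin spherical Hamiltonians with external field}, J. Stat. Phys. 186 (2022).
\bibitem{BMMN} G. Ben Arous, S. Mei, A. Montanari, M. Nica, \emph{The landscape of the spiked tensor model}, Comm. Pure Appl. Math. 72 (2019).
\bibitem{Bo} M. Boedihardjo, \emph{Injective norm of random tensors with independent entries}, arXiv:2412.21193.
\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{CDF} M. Capitaine, C. Donati-Martin, D. F\'eral, \emph{The largest eigenvalues of finite rank deformation of large Wigner matrices: convergence and nonuniversality of the fluctuations}, Ann. Probab. 37 (2009).
\bibitem{Ch} S. Chatterjee, \emph{Fluctuations of eigenvalues and second order Poincar\'e inequalities}, Probab. Theory Related Fields 143 (2009).
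\bibitem{CLS} W.-K. Chen, T.-L. Lu, A. Sen, \emph{Universality of annealed complexity in the spherical pure $p$-spin model}, arXiv:2610.23701.
\bibitem{CS} W.-K. Chen, A. Sen, \emph{Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed $p$-spin models}, Comm. Math. Phys. 350 (2017).
\bibitem{GCC} J. H. de M. Goulart, R. Couillet, P. Comon, \emph{A random matrix perspective on random tensors}, J. Mach. Learn. Res. 23 (2022).
\bibitem{HHYC} J. Huang, D. Z. Huang, Q. Yang, G. Cheng, \emph{Power iteration for tensor PCA}, J. Mach. Learn. Res. 23 (2022).
\bibitem{JLM} A. Jagannath, P. Lopatto, L. Miolane, \emph{Statistical thresholds for tensor PCA}, Ann. Appl. Probab. 30 (2020).
\bibitem{KY} A. Knowles, J. Yin, \emph{The outliers of a deformed Wigner matrix}, Ann. Probab. 42 (2014).
\bibitem{KY2} A. Knowles, J. Yin, \emph{Anisotropic local laws for random matrices}, Probab. Theory Related Fields 169 (2017).
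\bibitem{MR} A. Montanari, E. Richard, \emph{A statistical model for tensor PCA}, Adv. Neural Inf. Process. Syst. 27 (2014).
\bibitem{NP} I. Nourdin, G. Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.
\bibitem{Pi} V. Piccolo, \emph{Topological complexity of spiked random polynomials and finite-rank spherical integrals}, preprint, 2023.
\bibitem{PRS} A. Pizzo, D. Renfrew, A. Soshnikov, \emph{On finite rank deformations of Wigner matrices}, Ann. Inst. Henri Poincar\'e Probab. Stat. 49 (2013); arXiv:1103.3731.
\bibitem{RS} D. Renfrew, A. Soshnikov, \emph{On finite rank deformations of Wigner matrices II: delocalized perturbations}, Random Matrices Theory Appl. 2 (2013).
\bibitem{RBBC} V. Ros, G. Ben Arous, G. Biroli, C. Cammarota, \emph{Complex energy landscapes in spiked-tensor and simple glassy models}, Phys. Rev. X 9 (2019).
\bibitem{SS} M. Sawhney, M. Sellke, \emph{Free energy universality of spherical spin glasses}, arXiv:2408.13701.
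\bibitem{Su} E. Subag, \emph{The complexity of spherical $p$-spin models: a second moment approach}, Ann. Probab. 45 (2017).
\bibitem{SZ} E. Subag, O. Zeitouni, \emph{The extremal process of critical points of the pure $p$-spin spherical spin glass model}, Probab. Theory Related Fields 168 (2017).
\end{thebibliography}
\end{document}
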